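\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}[pro]{Lemma}
\newcommand{\oo}{\mathfrak o}
\newcommand{\HH}{\mathcal H}
\newcommand{\A}{\mathcal A}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fr}{\mathfrak r}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Res}{Res}

\title{Supersingular Hecke modules as $p$-adic Galois representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ be a nonarchimedean local field of residue characteristic $p$. Let $\HH$ be the pro-$p$-Iwahori Hecke algebra of ${\rm GL}_n(F)$ over a ramified ring $\oo$ of $p$-adic integers whose residue field contains that of $F$. We construct an exact and fully faithful functor from supersingular $\HH$-modules to Galois representations of $F$ over $\oo$. For $F$ of characteristic zero it extends the mod $p$ functor of Grosse-Kl\"onne. For every odd $p$ we give an example with unramified $\oo$ in which no such extension exists.
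\end{abstract}

\tableofcontents

\section*{Introduction}

Let $F$ be a nonarchimedean local field with residue field $\F_q$ of characteristic $p$, let $G$ be its absolute Galois group, and let $n\ge2$. Let $\oo$ be the ring of integers in a finite extension of $\Q_p$, with uniformizer $\varpi$ and residue field $k\supset\F_q$. We write $\HH$ for the pro-$p$-Iwahori Hecke $\oo$-algebra of ${\rm GL}_n(F)$, and $\HH_k=\HH/\varpi\HH$.

For $F$ of characteristic zero, Grosse-Kl\"onne \cite[Theorem A]{GK} constructed an exact, fully faithful, dimension preserving functor $V_{\rm GK}$ from supersingular $\HH_k$-modules to $G$-representations over $k$. For $F=\Q_p$ he had earlier defined an exact functor over $\oo$, without a statement of full faithfulness \cite{GK1}. For $n=2$, the resulting correspondence of simple objects has been recovered geometrically by P\'epin and Schmidt \cite{PS} and by Dupr\'e \cite{Du}. These authors allow $F$ of either characteristic, and their Galois representations have coefficients in characteristic $p$.

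We prove the embedding theorem with integral coefficients and for all $F$. Let ${\rm Mod}_{ss}(\HH)$ be the category of $\HH$-modules which are unions of finite submodules with supersingular composition factors. Let ${\rm Rep}_\oo(G)$ be the category of projective limits of finite continuous $\oo[G]$-modules. Put $M^\vee=\Hom_\oo(M,\oo[1/p]/\oo)$.

\medskip\noindent
{\bf Theorem A:} {\it Suppose that $\oo$ is ramified over $\Z_p$. For every $F$ and every $n$ there is an $\oo$-linear, exact and fully faithful contravariant functor
$$V:{\rm Mod}_{ss}(\HH)\longrightarrow{\rm Rep}_\oo(G)$$
with $V(M)=M^\vee$ as $\oo$-modules. Its essential image is stable under subquotients. If ${\rm char}(F)=0$, its restriction to $\HH_k$-modules is isomorphic to $V_{\rm GK}$.}

\medskip
In fact we construct a homomorphism from $G$ to the units of the supersingular completion $\A$ of $\HH$ such that $\oo[[G]]\to\A$ is surjective. Hence the finite dimensional $\HH[1/p]$-modules admitting a lattice with supersingular reduction also embed, fully faithfully and preserving dimension and irreducibility, into $p$-adic representations of $G$.

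The hypothesis on $\oo$ can always be met by a quadratic extension. It is often unnecessary, but it cannot be deleted.

\medskip\noindent
{\bf Theorem B:} {\it (a) Theorem A holds for arbitrary $\oo$ in each of the following cases:
\begin{enumerate}
\item[(i)] ${\rm char}(F)=p$;
\item[(ii)] $F=\Q_p$;
\item[(iii)] ${\rm char}(F)=0$ and $F(\mu_p)/F$ is unramified;
\item[(iv)] ${\rm char}(F)=0$ and $[F(\mu_p):F]$ does not divide $n$.
\end{enumerate}
(b) Let $p$ be odd, let $\zeta$ be a primitive $p$-th root of unity, and let $F\ne\Q_3$ be a finite unramified extension of $\Q_p(\zeta+\zeta^{-1})$, with uniformizer $\pi=-(\zeta-\zeta^{-1})^2$. Let $n=2$ and let $\oo$ be unramified over $\Z_p$. Then $V_{\rm GK}$ has no exact $\oo$-linear extension to ${\rm Mod}_{ss}(\HH)$.}

\medskip
In cases (i) and (ii) the functor is given by a formula. In case (ii) its $p$-adic Hodge theory can be read off from the Hecke module.

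\medskip\noindent
{\bf Theorem C:} {\it Let $F=\Q_p$. Let $M$ be an $\HH$-module, finite and free over $\oo$, with $M/\varpi M$ supersingular. Viewed as a $G$-representation through $G\to\A^\times$, the space $M[1/p]$ becomes crystalline over $\Q_p(p^{1/(p-1)})$. Its Hodge filtration has jumps in $\{0,1\}$, and its $\varphi$-module is $(M[1/p],T_sT_\omega)$.}

\medskip
For proper extensions of $\Q_p$ our functor depends on choices, and we claim no analog of Theorem C. We also do not classify all unramified $\oo$ for which Theorem A fails.

Here is the method. The quadratic relation in $\HH$ gives a matrix factorization of $t^{q-1}-q$, and we use one factor as a Frobenius matrix. In characteristic zero we construct the Lubin--Tate group action by using $q=-\pi$ in the coefficients. This holds for $F=\Q_p$, and modulo $\varpi$ for every $F$. It remains to lift a homomorphism $G\to(\A/\varpi)^\times$, in the presence of nonzero obstruction groups. If $F(\mu_p)/F$ is ramified, we deform to a point at which the obstruction equation is smooth. Otherwise we use the following result on the upper ramification group $G^1$.

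\medskip\noindent
{\bf Theorem D:} {\it Suppose that ${\rm char}(F)=0$ and that $F(\mu_p)/F$ is unramified. There is a closed normal subgroup $N\subset G^1$ of $G$ with ${\rm cd}_p(G/N)\le1$.}

\medskip\noindent
{\bf Notations:} We fix a uniformizer $\pi$ of $F$, and take $\pi=-p$ if $F=\Q_p$. The functor $V_{\rm GK}$ is the one attached to $\pi$. Ramification groups and Herbrand functions $\psi_{K/E}$ are those of \cite{CL}. If ${\rm char}(F)=0$, then $\epsilon$ is the mod $p$ cyclotomic character and $U(1)=U\otimes\epsilon$. In that case we freely use local duality and the Euler characteristic formula \cite[II.5]{CG}. Continuous cohomology of $G$ then commutes with projective limits of finite modules, and $H^2(G,\cdot)$ is right exact.

\section{Hecke algebras and supersingular modules}

\subsection{The algebra $\HH$}

A {\it weight} is an element $\chi=(\chi_1,\dots,\chi_n)$ of $(\Z/(q-1))^n$, viewed as an $\oo$-valued character of $(\F_q^\times)^n$. Put
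$$s\chi=(\chi_2,\chi_1,\chi_3,\dots,\chi_n),\qquad\omega\chi=(\chi_n,\chi_1,\dots,\chi_{n-1}).$$
By \cite[Theorem 1]{Vi}, the algebra $\HH$ is generated by $T_s$, $T_\omega^{\pm1}$ and orthogonal idempotents $e_\chi$ with sum $1$, subject to the following relations. The element $T_\omega^n$ is central. For $n\ge3$, the elements $T_i=T_\omega^{i-1}T_sT_\omega^{1-i}$, $i\in\Z/n$, satisfy the affine braid relations. Finally,
$$T_se_\chi=e_{s\chi}T_s,\qquad T_\omega e_\chi=e_{\omega\chi}T_\omega,\qquad T_s^2=q+(q-1)eT_s,$$
where $e=\sum_{\chi_1=\chi_2}e_\chi$. Here $T_s$ is the double coset of the transposition, multiplied for odd $q$ by $(-1)^{\chi_1}$ on the weights with $\chi_1=\chi_2$. Modulo $\varpi$ this is the presentation of \cite[2.1]{GK}. We write $M_\chi=e_\chi M$.

Let $\HH_a\subset\HH\otimes\bar k$ be the subalgebra generated by the $e_\chi$ and the $T_i$. A character $\xi$ of $\HH_a$ has a weight $\chi$. It satisfies $\xi(T_i)\in\{0,-1\}$, with $\xi(T_i)=0$ if $\chi_i\ne\chi_{i+1}$.

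\medskip\noindent
{\bf Definition:} The character $\xi$ is {\it supersingular} if the $\chi_i$ are not all equal or the $\xi(T_i)$ are not all equal. A simple $\HH\otimes\bar k$-module is supersingular if it contains such a character. It is then the direct sum of the distinct $T_\omega$-conjugates of $\xi$, of which there are at least two. A simple $\HH_k$-module is supersingular if its constituents over $\bar k$ are.

\medskip
Let $\A$ be the projective limit of those finite quotient rings of $\HH$ which lie in ${\rm Mod}_{ss}(\HH)$, and put $\A_k=\A/\varpi\A$. Then ${\rm Mod}_{ss}(\HH)$ is the category of discrete $\A$-modules. On a finite $\A$-module,
\begin{equation}\label{nil}
T_sT_\omega\quad\text{and}\quad T_\omega^{-1}(T_s+(1-q)e)\quad\text{are nilpotent.}
\end{equation}
Indeed, on a simple supersingular module over $\bar k$, each of $T_s$ and $T_s+e$ is diagonal and kills one of the lines cyclically permuted by $T_\omega$.

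\subsection{Extensions}

The computation below is a special case of those of Fayers \cite{Fa} and Abe \cite{Abe}. We write $\Ext^1_\HH$ for extensions of $\HH\otimes\bar k$-modules.

\begin{lem}\label{ext}
Let $M,M'$ be simple supersingular modules of dimension $m$ over $\bar k$. Let $\Ext_0\subset\Ext^1_\HH(M,M')$ consist of the classes which split over $\HH_a$.

(a) We have $\dim\Ext_0=\dim\Hom_\HH(M,M')$.

(b) The codimension of $\Ext_0$ is at most $m$. It is at most $m-1$ if $M=M'$ and $n\ge3$.
\end{lem}

\begin{proof}
(a) The two spaces are the cokernel and the kernel of ${\rm Ad}(T_\omega)-1$ on $\Hom_{\HH_a}(M,M')$.

(b) Fix a character $\xi\subset M$, of weight $\chi$. A splitting over $\xi$ can be transported by $T_\omega$. Hence the quotient by $\Ext_0$ embeds into $\bigoplus_{\xi'\subset M'}\Ext^1_{\HH_a}(\xi,\xi')$. In an extension of $\xi$ by $\xi'$ choose weight vectors $x,x'$ with $T_ix=\xi(T_i)x+c_ix'$. Let $\chi'$ be the weight of $\xi'$.

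Suppose $\chi'\ne\chi$. Then $c_i=0$ unless $\chi'$ arises from $\chi$ by exchanging $\chi_i$ and $\chi_{i+1}$. For $n\ge3$ at most one $i$ has this property.

Suppose $\chi'=\chi$. The weight relations and the quadratic relation give $c_i=0$ unless $\xi(T_i)\ne\xi'(T_i)$. The remaining indices form two families, according to the value of $\xi(T_i)$. Within a family, the idempotents $-T_i$ have a common kernel or a common image. Either braid relation then forces them to be equal. (For $n=2$ each family has at most one member.) This leaves at most two constants, and one is removed by changing $x$.

Thus for $n\ge3$ each $\xi'$ contributes at most $1$, and $\xi'=\xi$ contributes $0$. For $n=2$ we have $m=2$, and the total contribution is at most $2$.
\end{proof}

\subsection{Functors and homomorphisms}

\begin{lem}\label{formal}
(a) Let $\mathcal C$ be $\A$ or $\A_k$. Let $W$ be an exact $\oo$-linear covariant functor from finite $\mathcal C$-modules to finite continuous $\oo[G]$-modules which preserves $\oo$-length. Then $W$ is isomorphic to restriction along a continuous homomorphism $G\to\mathcal C^\times$.

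(b) Suppose that restriction along $\bar\rho:G\to\A_k^\times$ is fully faithful and preserves simplicity. Then $k[[G]]\to\A_k$ is surjective, and so is $\oo[[G]]\to\A$ for every continuous lift $\rho:G\to\A^\times$ of $\bar\rho$.
\end{lem}

\begin{proof}
(a) On modules over a finite quotient $C$ of $\mathcal C$ we have $W=W(C)\otimes_C(\cdot)$. By exactness, the right $C$-module $W(C)$ is projective. Comparing lengths on simple modules shows that it is free of rank one. Its generators form a projective system of nonempty finite sets as $C$ varies. A compatible choice gives the homomorphism.

(b) Let $M$ be a finite $\A_k$-module. A simple $G$-submodule of $M$ is isomorphic to an $\A_k$-composition factor of $M$. By fullness it is an $\A_k$-submodule. By induction, every $G$-submodule of $M$ is an $\A_k$-submodule. Apply this to the image of $k[G]$ in a finite quotient ring of $\A_k$. The last assertion follows by $\varpi$-adic approximation.
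\end{proof}

\section{Ramification and embedding problems}

Put $E=\F_q((t))$, with $v(t)=1$. We use the following facts from \cite[3.2, 3.3]{Wi}. Let $L/F$ be an infinite, totally ramified, arithmetically profinite extension with field of norms $E$. Then
\begin{equation}\label{norms}
G_L=G_E,\qquad G_L\cap G^u=G_E^{\psi_{L/F}(u)}.
\end{equation}
If $L'/L$ is finite and $L'/F$ is Galois, with field of norms $K$, then $\psi_{L'/F}=\psi_{K/E}\circ\psi_{L/F}$. Moreover, for a uniformizer $z$ of $K$,
\begin{equation}\label{lower}
v_K(gz-z)\ge\psi_{L'/F}(u)+1\qquad(g\in G^u,\ u>0).
\end{equation}

\subsection{Taylor expansions}

The substitution $t\mapsto t+h$ extends uniquely to a homomorphism $E^{\rm sep}\to E^{\rm sep}[[h]]$ which is the identity at $h=0$. We write it as $a\mapsto a(t+h)=\sum_i\partial^{[i]}(a)h^i$. For rational $u>0$ let $\mathbb B_u$ be the closed disc $v(h)\ge u+1$ over a completed algebraic closure of $E$. The next lemma is a form of the description of ramification due to Deligne \cite{De} and Abbes--Saito \cite{AS}.

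\begin{lem}\label{taylor}
Let $K/E$ be a finite Galois extension, with uniformizer $z$. The group $G_E^u$ fixes $K$ if and only if $a(t+h)$ converges on $\mathbb B_u$ for all $a$ in a generating set of $K/E$. In that case:

(a) $v(\partial^{[i]}a)\ge v(a)-i(u+1)$ for all $a\in K$.

(b) Let $g$ be a continuous automorphism of $K$, trivial on the residue field, with $v_K(gz-z)\ge\psi_{K/E}(u)+1$. Then $h=gt-t$ lies in $\mathbb B_u$, and $ga=a(t+h)$ for all $a\in K$.
\end{lem}

\begin{proof}
After an unramified extension of $E$ we may assume that $K/E$ is totally ramified. Write $t=f(z)$ with $f$ a power series over the residue field. Then $f(Z)-t$ is a unit times $\prod_\sigma(Z-\sigma z)$. By \cite[IV.3, Lemma 3]{CL}, the preimage of $t+\mathbb B_u$ under $f$ is therefore the union of the discs
$$v_K(Z-\sigma z)\ge\psi_{K/E}(u)+1.$$
Each covers $t+\mathbb B_u$ with degree $|{\rm Gal}(K/E)^u|$. Hence the formal section $z(t+h)$ converges on $\mathbb B_u$ exactly when this degree is $1$. Elements of $K$ are Laurent series in $z$, and such a series has constant valuation on the disc around $z$. This gives (a). In (b), the point $gz$ lies in that disc and $f(gz)=gt$.
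\end{proof}

\subsection{Central embedding problems in characteristic $p$}

For cyclic groups the following bound is classical, and for cyclic-by-tame groups see \cite{OP}. The coefficients in the proof resemble Abrashkin's generators of ramification ideals \cite{Ab}.

\begin{pro}\label{pu}
Let $\Pi'\to\Pi$ be a central extension of finite groups with kernel $\F_p$. A homomorphism $f:G_E\to\Pi$ which is trivial on $G_E^u$ has a lift to $\Pi'$ which is trivial on $G_E^{pu}$.
\end{pro}

\begin{proof}
Some lift exists, as ${\rm cd}_p(G_E)\le1$. Let $K$ be the fixed field of $\ker f$, and put $\wp(y)=y^p-y$. On $G_K$ the lift is the Artin--Schreier character of some $a\in K$ whose class modulo $\wp(K)$ is Galois invariant. By twisting the lift we may add any element of $E$ to $a$.

Extend Taylor expansions to the perfection $K^{\rm perf}$. This gives operators $\partial^{[r]}$ for $0\le r\in\Z[1/p]$, with
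$$\partial^{[pr]}(b^p)=(\partial^{[r]}b)^p,\qquad\partial^{[r']}\partial^{[r]}=\tbinom{r+r'}{r}\partial^{[r+r']},\qquad\partial^{[r]}t^\beta=\tbinom\beta rt^{\beta-r}.$$
Here $\binom\beta r$ means $\binom{p^j\beta}{p^jr}$ modulo $p$, for large $j$. Let
$$I_r=\{b\in K^{\rm perf}:v(b)>-r(u+1)\}.$$
By Lemma \ref{taylor} we have $\partial^{[r']}I_r\subset I_{r+r'}$. For $r>0$ put
$$c_r=\sum_{j\in\Z}\partial^{[r]}(a^{p^j})\in K^{\rm perf}/I_r.$$
The terms vanish for $j\gg0$. They lie in $I_r$ for $j\ll0$, because $a(t+h)$ converges on $\mathbb B_u$. The class $c_r$ is additive in $a$ and depends only on $a$ modulo $\wp(K)$, so it is Galois invariant. We have
\begin{equation}\label{cr}
c_{pr}=c_r^p,\qquad\partial^{[r']}c_r=\tbinom{r+r'}{r}c_{r+r'}.
\end{equation}

Choose $b\in K$ of trace $1$. For large $j$, the operator ${\rm Tr}(b^{1/p^j}\,\cdot\,)$ turns a representative of $c_1$ into a representative in $E^{\rm perf}$. Thus $c_1$ is a finite sum
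$$c_1=\sum_{\beta\ge u}d_\beta t^{-\beta-1}\qquad(\beta\in\Z[1/p],\ d_\beta\in\F_q).$$
Adding $\lambda t^{-m}$ to $a$, with $p\nmid m$, changes $d_m$ by $-m\lambda$ and changes no other $d_\beta$ with $\beta\in\Z$. We may therefore assume $d_m=0$ for all integers $m$ prime to $p$.

{\it Claim: $d_\beta=0$ for all $\beta\ge pu$.}

If $\beta\in p\Z$, use $\partial^{[p-1]}c_1=0$. The monomial $t^{-\beta-p}$ is not in $I_p$, and its coefficient is $\binom{-\beta-1}{p-1}d_\beta=d_\beta$.

If $\beta\notin\Z$, write $\beta=mr$ with $r=p^{-j}$, $j\ge1$, $p\nmid m$. Use $\partial^{[r]}c_1=\partial^{[1]}c_r$. The monomial $t^{-\beta-1-r}$ is not in $I_{1+r}$. Its coefficient on the left is $-md_\beta$. Since $c_r=c_1^r$, its coefficient on the right is a multiple of $d_m^r=0$. The claim follows.

By the claim and (\ref{cr}), for $p\nmid i$ every representative of $c_i$ has valuation greater than $-i(pu+1)$. Now a series without constant term, of norm less than $1$ on a disc, is $\wp$ of another such series. Also $bh^{pi}-b^{1/p}h^i=\wp(b^{1/p}h^i)$. Hence, modulo $\wp$ of series convergent on $\mathbb B_u$, the series $a(t+h)-a$ equals a finite sum $\sum_{p\nmid i}\tilde c_ih^i$, with $\tilde c_i$ representing $c_i$. This sum has norm less than $1$ on $\mathbb B_{pu}$. So if $\wp(y)=a$, then $y(t+h)$ converges on $\mathbb B_{pu}$. Apply Lemma \ref{taylor} to $K(y)$.
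\end{proof}

\subsection{Proof of Theorem D}

Let $\mu$ be the group of $p$-power roots of unity in $F^{\rm ur}$. It has order $p^j$ with $j\ge1$. The absolute ramification index $e_F$ is at least $p^{j-1}(p-1)$. Call a closed normal subgroup $N\subset G^1$ of $G$ {\it good} if
\begin{enumerate}
\item[(1)] every continuous homomorphism $G/N\to\F_p$ is unramified, and
\item[(2)] the inflation $H^2(G/N,\mu)\to H^2(G,\mu)$ is zero.
\end{enumerate}

{\it Step 1: $G^1$ is good.} Condition (1) follows from local class field theory. For (2) we may pass to the unramified extension $F(\mu_p)$, whose degree is prime to $p$. Then $\mu$ is a successive extension of $j$ trivial modules $\F_p$.

The tower $L=F(\pi^{1/p^\infty})$ has first ramification break $pe_F/(p-1)\ge p^j$. For $u\le p^j$ we therefore have $G=G_LG^u$ and $\psi_{L/F}(u)=u$. By (\ref{norms}),
$$G_E/G_E^u=G/G^u\qquad(u\le p^j).$$
Consider an extension by $\mu$ of a finite quotient of $G/G^1$. Applying Proposition \ref{pu} $j$ times gives a lift of the quotient map which is defined on $G_E/G_E^{p^j}$, hence on $G$. This proves (2).

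\medskip
Both conditions pass to intersections of chains. Let $N$ be a minimal good subgroup, and put $\Pi=G/N$.

\medskip
{\it Step 2: The map $G\to\Pi$ lifts to every extension of $\Pi$ by a finite abelian $p$-group $U$.} By (1), the maximal pro-$p$ quotient of $\Pi$ is the unramified quotient $\Z_p$. As $\epsilon$ is unramified, every $p$-power root of unity fixed by $N$ therefore lies in $\mu$. By local duality, a class in $H^2(G,U)$ vanishes if its images under all equivariant maps $U\to\mu_{p^\infty}$ vanish. These maps take values in $\mu$. So (2) implies that $H^2(\Pi,U)\to H^2(G,U)$ is zero.

\medskip
Suppose that ${\rm cd}_p(\Pi)>1$. Then there is a nonsplit extension $\Pi'$ of $\Pi$ by a simple $\F_p[\Pi]$-module $U$.

\medskip
{\it Step 3: In every extension $\Pi''$ of $\Pi'$ by the module $\mu$, the preimage $\tilde U$ of $U$ is abelian.} Otherwise the commutator pairing gives a nonzero equivariant map $U\to\Hom(U,\mu)$, which is bijective since $U$ is simple. Let $\Aut(\tilde U,\mu)$ be the group of automorphisms of $\tilde U$ preserving $\mu$. Conjugation gives $\Pi'\to\Aut(\tilde U,\mu)$. This maps $U$ isomorphically onto the kernel $\Hom(U,\mu)$ of
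$$\Aut(\tilde U,\mu)\longrightarrow\Aut(U)\times\Aut(\mu).$$
Hence $\Pi'$ is pulled back from an extension of the image of $\Pi$ in $\Aut(U)\times\Aut(\mu)$. Wild inertia acts trivially on $U$ and on $\mu$. So the class of $\Pi'$ is inflated from the tame quotient of $G$. That quotient has ${\rm cd}_p\le1$, so $\Pi'$ splits, a contradiction.

\medskip
{\it Step 4.} Given finitely many classes in $H^2(\Pi',\mu)$, form the fibre product over $\Pi'$ of the corresponding extensions. By Step 3 it is an extension of $\Pi$ by an abelian $p$-group. By Step 2, some lift $f:G\to\Pi'$ of $G\to\Pi$ kills the given classes. There are only finitely many lifts, because $H^1(G,U)$ is finite. Hence one lift $f$ kills all of $H^2(\Pi',\mu)$.

Since $U$ is simple and $\Pi'$ is nonsplit, $f$ is surjective and every homomorphism $\Pi'\to\F_p$ kills $U$. Thus $\ker f$ is good and strictly smaller than $N$. This contradiction proves Theorem D.\hfill$\Box$

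\section{The explicit functor}

In this section $M$ is a finite $\A$-module. {\it If $F$ is a proper extension of $\Q_p$, we assume $\varpi M=0$.}

\subsection{A $(\varphi,\Gamma)$-module}

If ${\rm char}(F)=0$, put $\varphi(t)=t^q+\pi t$. Let $\Gamma={\mathcal O}_F^\times$ act on ${\mathcal O}_F[[t]]$ through the corresponding Lubin--Tate group, and let $F_\infty$ be the Lubin--Tate tower. Put $\Gamma_1=1+\pi{\mathcal O}_F$. By our assumptions $M$ is an ${\mathcal O}_F$-module on which $\pi=-q$.

If ${\rm char}(F)=p$, identify $F((-\pi)^{1/(q-1)})$ with $E=\F_q((t))$. Over the Witt ring of $\F_q$ put $\varphi(t)=t^q$, and let $\Gamma=\mu_{q-1}$ act by scaling $t$. Put $\Gamma_1=1$.

In both cases, \'etale $(\varphi,\Gamma)$-modules of finite length are equivalent to finite $G$-representations over the respective base ring \cite{Fo,Sch}. We use the covariant equivalence.

Put $Q=t^{q-1}-q$. Define endomorphisms $S,S^*$ of $M[[t]]$ by the following table, where $a\in[1,q-2]$ represents $\chi_2-\chi_1$:
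$$\begin{array}{l|cc}
&S&S^*\\\hline
\text{on }M_\chi,\ \chi_1\ne\chi_2&t^a+T_s&t^{q-1-a}-T_s\\
\text{on }\ker(T_s-q)\cap eM&1&Q\\
\text{on }\ker(T_s+1)\cap eM&Q&1
\end{array}$$
Passing from $\chi$ to $s\chi$ replaces $a$ by $q-1-a$. So the quadratic relation gives $SS^*=S^*S=Q$. Put
$$P=-S^*T_\omega,\qquad P^*=-T_\omega^{-1}S.$$
Then $PP^*=P^*P=Q$. The operators $P(0)=T_sT_\omega$ and $P^*(0)$ are nilpotent by (\ref{nil}). Let $\varphi$ act semilinearly on $M[[t]]$ with matrix $P$. For $n=2$, such matrices are familiar from potentially Barsotti--Tate deformation rings \cite{Sa}. The next lemma uses Wach's method \cite{Wa}.

\begin{lem}\label{gamma}
There is a unique continuous semilinear action of $\Gamma$ on $M[[t]]$ which commutes with $\varphi$ and for which $\gamma$ acts on $M_\chi\subset M[[t]]/t$ by $[\bar\gamma]^{-\chi_1}$. Here $[\bar\gamma]$ is the Teichm\"uller representative. The action is functorial in $M$.
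\end{lem}

\begin{proof}
Let $\mu_{q-1}$ act on $M\subset M[[t]]$ by this formula. The table shows that this commutes with $\varphi$.

Let ${\rm char}(F)=0$ and $\gamma\in\Gamma_1$. We have $\varphi(t)=tQ$, and $Q/\gamma(Q)$ is a unit. Writing $\gamma=1+\pi b$ shows $\gamma(t)\equiv t$ modulo $\varphi(t)$. A matrix $1+tZ$ for $\gamma$ commutes with $\varphi$ if and only if $(1+tZ)\gamma(P)=P\varphi(1+tZ)$, that is,
$$Z=\frac{Q}{\gamma(Q)}\Bigl(\frac{P-\gamma(P)}{tQ}+P\varphi(Z)\Bigr)\gamma(P^*).$$
The term not involving $Z$ is integral. Modulo $\varpi$, the part which is linear in $Z$ is nilpotent on constant terms, and takes multiples of $t^i$ to multiples of $t^{qi}$. It is thus topologically nilpotent. Iteration gives a unique solution, continuous in $\gamma$ and functorial in $M$. Uniqueness gives the group law.
\end{proof}

\noindent{\bf Definition:} $W(M)$ is the $\oo[G]$-module attached to the \'etale $(\varphi,\Gamma)$-module $D(M)=M((t))$.

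\medskip
The functor $W$ is exact and $\oo$-linear, and it preserves length.

\subsection{Full faithfulness modulo $\varpi$}

\begin{pro}\label{compare}
If ${\rm char}(F)=0$ and $\varpi M=0$, then $W(M)^\vee\cong V_{\rm GK}(M)$, naturally in $M$.
\end{pro}

\begin{proof}
We recall the definition of $V_{\rm GK}$ from \cite[1.1 and Section 4]{GK}. Write $P^*=\sum P_i^*t^i$ and let $t$ act on $M$ by zero. The module $\Delta(M)$ is the quotient of $k[[t]][\varphi]\otimes_{k[[t]]}M$ by the submodule generated by the elements
$$1\otimes x-\sum_it^i\varphi\otimes P_i^*x\qquad(x\in M).$$
The group $\Gamma$ acts on $M_\chi$ by $\bar\gamma^{-\chi_1}$. By \cite[Proposition 4.3]{GK}, $\Delta(M)$ is torsion, $\ker(t|\Delta(M))=M$, and $\Delta(M)^\vee$ is free of rank $\dim M$ over $k[[t]]$. The representation $V_{\rm GK}(M)$ corresponds to $\Delta(M)^\vee[1/t]$. Its Frobenius is characterized by
$$(\varphi\ell)(b\varphi x)=\ell(\psi(b)x),$$
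where $\psi$ is the reduction of $\pi^{-1}\varphi^{-1}{\rm Tr}$.

Let $\Delta'$ be $M((t))/M[[t]]$, with its $\Gamma$-action multiplied by $\bar\gamma$. We have
$$\sum_it^i\varphi(t^{-1}P_i^*x)=t^{-q}PP^*x=t^{-1}x.$$
So $1\otimes x\mapsto t^{-1}x$ defines an equivariant map $\Delta(M)\to\Delta'$. It is bijective on the kernels of $t$, and both sides are divisible torsion modules. Hence it is bijective.

Let $\delta$ be the invariant differential of the Lubin--Tate group. In characteristic zero we have $\gamma^*\delta=\gamma\delta$ and $\varphi^*\delta=\pi\delta$. As residues are compatible with traces,
$$\Res(b\varphi(f)\delta)=\Res(\psi(b)f\delta).$$
It follows that $\lambda\mapsto\Res(\lambda(\cdot)\delta)$ identifies the dual $(\varphi,\Gamma)$-module of $D(M)$ with $(\Delta')^\vee[1/t]$.
\end{proof}

\begin{pro}\label{full}
For every $F$, the functor $W$ is fully faithful on finite $\A_k$-modules.
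\end{pro}

\begin{proof}
In characteristic zero this is \cite[Theorem A]{GK}, by Proposition \ref{compare}. We reduce the other case to this one.

Let $f=f_rt^r+\cdots$, with $f_r\ne0$, be a $\varphi$-equivariant $k((t))$-linear map $D(M)\to D(M')$. Then
$$t^{q-1}\varphi(f)=P^*fP,\qquad t^{q-1}f=P\varphi(f)P^*.$$
These give $-1\le r\le1$. If $r=-1$ then $f_r=P^*(0)f_rP(0)$, and if $r=1$ then $f_r=P(0)f_rP^*(0)$. Both contradict nilpotence, so $r=0$. For $\gamma\in\Gamma_1$, the map $\gamma f\gamma^{-1}-f$ is $\varphi$-equivariant and divisible by $t$, hence zero.

Thus $\Hom_G(W(M),W(M'))$ is the space of maps commuting with $\varphi$ and $\mu_{q-1}$. This space, like $\HH_k$, depends on $F$ only through $q$.
\end{proof}

\subsection{Ramification and irreducibility}

\begin{pro}\label{depth}
If ${\rm char}(F)=0$ and $\varpi M=0$, then $G^1$ acts trivially on $W(M)$.
\end{pro}

\begin{proof}
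Choose an $\F_q$-basis of $M$. The dual of $W(M)$ is the space of row vectors $x$ over $E^{\rm sep}$ with $x^{(q)}=xP(t)$, where $x^{(q)}$ is the entrywise $q$-th power. Such an $x$ is integral, and $v(x)>0$ because $P(0)$ is nilpotent. If $x=ty$ with $y$ integral, then $y=y^{(q)}P^*$. Nilpotence of $P^*(0)$ gives $v(y)>0$, and then $y=0$. So solutions are determined modulo $t$.

Fix a solution $x$. The equation $(x+ty)^{(q)}=(x+ty)P(t+h)$ is equivalent to
$$y=\Bigl(\frac t{t+h}\Bigr)^{q-1}\Bigl(y^{(q)}-x\,\frac{P(t+h)-P(t)}{t^q}\Bigr)P^*(t+h).$$
The right side is a contraction on the vectors of functions on $\mathbb B_{q-1}$ of valuation at least $v(x)$. Its fixed point vanishes at $h=0$. Hence $x(t+h)$ converges on $\mathbb B_{q-1}$ and is congruent to $x$ modulo $t$ there.

Let $g\in G^1$. We have $\psi_{F_\infty/F}(1)=q-1$. So (\ref{lower}) and Lemma \ref{taylor} show that $g$ fixes the entries of $x$ modulo $t$. The image of $g$ in $\Gamma$ lies in $\Gamma_1$, which acts trivially on $M[[t]]/t$. Thus the solution $g\cdot x$ is congruent to $x$ modulo $t$, and therefore equal to $x$.
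\end{proof}

\begin{lem}\label{simple}
If $M$ is simple, then so is $W(M)$.
\end{lem}

\begin{proof}
Suppose first that $M$ is absolutely simple of dimension $m$. Then $P$ is a cyclic monomial matrix. After adjoining $t^{1/(q^m-1)}$ and rescaling the basis, it becomes constant. So $G_E$ acts tamely. Then so does $G$; in characteristic zero, use Proposition \ref{depth} and the surjectivity of $G^1\to\Gamma_1$.

By Proposition \ref{full}, all endomorphisms of $W(M)\otimes\bar k$ are scalar. Hence this tame representation is induced from a single inertial eigenspace. On that eigenspace, the relevant power of Frobenius has scalar commutant. So the eigenspace is a line, and $W(M)$ is absolutely simple.

For general simple $M$, extension of $k$ shows that $W(M)$ is semisimple. Its endomorphism ring is a field, so it is simple.
\end{proof}

By Lemma \ref{formal}, the functor $W$ on $\A_k$-modules is restriction along a homomorphism
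\begin{equation}\label{onto}
\bar\rho:G\longrightarrow\A_k^\times,\qquad\text{and }k[[G]]\to\A_k\text{ is surjective.}
\end{equation}

\section{Lifting $\bar\rho$}

In this section ${\rm char}(F)=0$. We view $\A_k$-modules as $G$-representations through $\bar\rho$. Bimodules are central over $k$, the group $G$ acts on them by conjugation, and $H^i(I)$ means $H^i(G,I)$. The obstruction to lifting a homomorphism from $(\A/\varpi^j)^\times$ to $(\A/\varpi^{j+1})^\times$ lies in $H^2(\varpi^j\A/\varpi^{j+1}\A)$, which is a quotient of $H^2(\A_k)$.

\subsection{Twists}

Multiplying $T_\omega$ by $\lambda\in k^\times$ and shifting all weights by $(j,\dots,j)$ is an automorphism of $\HH_k$. On $D(M)$ it multiplies $\varphi$ by $\lambda$ and the action of $\gamma$ by $\bar\gamma^{-j}$. Every twist by a character $G\to k^\times$ arises in this way. By (\ref{onto}) there is therefore an automorphism $\theta$ of $\A_k$, of order dividing $p-1$, with
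$$\theta(\bar\rho(g))=\epsilon(g)\bar\rho(g).$$
Over $\bar k$, the simple bimodules are the $\Hom(X,X')$ with $X,X'$ simple. By local duality, $H^2(\Hom(X,X'))$ is a line if $X'\cong X(1)$ and is zero otherwise.

\begin{pro}\label{unobs}
If $\epsilon^n\ne1$, then $\bar\rho$ lifts to $\A^\times$.
\end{pro}

\begin{proof}
Let $\Hom(X,X')$ be a simple subquotient of the bimodule $\A_k$ over $\bar k$. Central elements act by the same scalars on $X$ and $X'$. So $X$ and $X'$ have the same value of $T_\omega^n$ and the same weight sum $\sum\chi_i$. The twist above multiplies the first by $\lambda^n$ and adds $nj$ to the second. Hence $X'\cong X(1)$ would force $\epsilon^n=1$. Thus $H^2(\A_k)=0$.
\end{proof}

\subsection{Cohomology classes which lift}

For a finite bimodule $I$, the Tate dual $I'=I^\vee(1)$ is again a bimodule: twist the left action on $I^\vee$ by $\theta$. Let $H^1_\A(I')\subset H^1(I')$ consist of the classes of the cocycles $g\mapsto d(\bar\rho(g))\bar\rho(g)^{-1}$, where $d:\A_k\to I'$ is a continuous $k$-derivation. For simple $X,X'$ over $\bar k$ we have $H^1_\A(\Hom(X,X'))=\Ext^1_\HH(X,X')$.

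\medskip\noindent
{\bf Definition:} $N(I)\subset H^1(I)$ is the annihilator of $H^1_\A(I')$. For profinite $I$ we pass to the projective limit.

\begin{lem}\label{N}
The functor $N$ preserves surjections.
\end{lem}

\begin{proof}
By compactness it suffices to treat finite bimodules. By duality, we must show that an inclusion $J\subset J'$ induces an injection on $H^1/H^1_\A$. Let $c$ be a cocycle in $J$ whose class lies in $H^1_\A(J')$. Coboundaries come from inner derivations, so $c$ itself comes from a derivation $d:\A_k\to J'$. By (\ref{onto}), $d$ takes values in $J$.
\end{proof}

Let $\fr$ be the radical of $\A_k$. Then $\bar\A=\A_k/\fr$ is a product of finite simple algebras. For $y\in H^1(\bar\A)$, an $\bar\A$-bimodule $I$ and $z\in H^1(I)$, put
$$[y,z]=y\cup z+z\cup y\in H^2(I).$$
We use the same notation for $y\in H^1(\A_k)$ and $\A_k$-bimodules.

\begin{pro}\label{point}
Suppose that $F\ne\Q_p$ and that $\epsilon$ is ramified. For every $o\in H^2(\bar\A)$ there is $y\in N(\bar\A)$ such that $o+y\cup y=0$ and such that
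\begin{equation}\label{regular}
[y,\cdot\,]:N(I)\longrightarrow H^2(I)
\end{equation}
is surjective for every simple bimodule $I$.
\end{pro}

\begin{proof}
Note that $p$ is odd. Surjectivity can be checked over $\bar k$, and only the bimodules $I=\Hom(X,X(1))$ matter. Let $y_X\in H^1(\End X)$ be the component of $y$ at $X$, and identify $\End X(1)$ with $\End X$. Up to sign, (\ref{regular}) is the Tate pairing with $y_{X(1)}-y_X$. Hence it is surjective if and only if
\begin{equation}\label{criterion}
(\theta y-y)_X\notin\Ext^1_\HH(X,X).
\end{equation}

Let $B$ be a simple factor of $\bar\A$, of degree $m$ over its centre $k_B$. Let $X$ be a simple module over $B\otimes_{k_B}\bar k$. Dimensions below are over $k_B$, or equivalently over $\bar k$ after this base change. Let $\ft_B\subset B$ be the subalgebra of inertia invariants. On the irreducible representation $X$, inertia has $m$ distinct eigenlines, cyclically permuted by Frobenius. Thus $\ft_B$ is unramified of dimension $m$, and $\ft_B^G=k_B$. Since $\epsilon$ is ramified,
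$$H^2(\ft_B)=0,\qquad\dim H^1(\ft_B)=m[F:\Q_p]+1\ge2m+1.$$
The unramified classes form a line.

A ramified class in $H^1(\ft_B)$ is nonzero on $G^1$, by class field theory over an unramified extension. Classes in $\Ext^1_\HH(X,X)$ vanish on $G^1$, by Proposition \ref{depth}. So (\ref{criterion}) holds if $y$ comes from $\prod_BH^1(\ft_B)$ and every component of $\theta y-y$ is ramified.

Let $Y_B\subset H^1(\ft_B)$ be the preimage of $N(B)$. Twisting gives $\theta Y_B=Y_{\theta B}$. The quotient $H^1(B)/N(B)$ becomes dual to $\Ext^1_\HH(X,X(1))$ over $\bar k$. We construct $y$ on each $\theta$-orbit of simple factors separately.

\medskip
{\it Case 1: $X\not\cong X(1)$.} Then $H^2(B)=0$, so the equation $o+y\cup y=0$ is automatic on this orbit. By Lemma \ref{ext} we have $\dim Y_B\ge m+1$. Hence $Y_B$ contains a ramified class $y_0$.

If the orbit of $B$ has length $r\ge2$, take
$$y=\sum_{i=1}^{r-1}(-1)^i\theta^iy_0.$$
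The components of $\theta y-y$ are $\pm\theta^iy_0$ or $\pm2\theta^iy_0$, for $1\le i\le r$, so they are ramified.

If $\theta B=B$, there is $\lambda\in k_B$ with $\theta\lambda\ne\lambda$. Then one of $y_0$ and $\lambda y_0$ works, for otherwise $(\theta\lambda-\lambda)y_0$ would be unramified.

\medskip
{\it Case 2: $X\cong X(1)$.} Then $\theta$ acts on $\End X$ as conjugation by an intertwiner $J:X\to X(1)$. For a space $U$ with $\theta$-action put $U^\flat=(1-\theta)U$. This is an exact functor, as the order of $\theta$ is prime to $p$. Since $\epsilon$ is ramified, $J$ fixes none of the inertial eigenlines. Hence $\dim\ft_B^\flat\ge m/2$. It follows that $H^1(\ft_B^\flat)$ has dimension at least $m$ and contains no nonzero unramified class.

Through $J$ we identify $\Ext^1_\HH(X,X(1))$ with $\Ext^1_\HH(X,X)$, compatibly with $\theta$. We claim
\begin{equation}\label{flat}
\dim\Ext^1_\HH(X,X)^\flat\le m-1.
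\end{equation}
The line $\Ext_0$ of Lemma \ref{ext} is the quotient of the diagonal matrices given by the trace, so $\theta$ acts trivially on it. For $n\ge3$, the claim now follows from Lemma \ref{ext}(b). For $n=2$, the twist exchanges the two distinct weights $\chi,s\chi$ of $X$, and $\epsilon^2=1$ by taking determinants. The action of $T_s$ on an extension embeds the quotient by $\Ext_0$ into
$$\Hom(X_\chi,X_{s\chi})\oplus\Hom(X_{s\chi},X_\chi).$$
The involution $\theta$ exchanges these two lines. This proves (\ref{flat}).

By (\ref{flat}) there is a nonzero $y_0\in Y_B\cap H^1(\ft_B^\flat)$. The class $\theta y_0-y_0$ is ramified. Also $y_0\cup y_0=0$, as $H^2(\ft_B)=0$. If $o_B=0$, take $y=y_0$.

Otherwise identify $H^2(B)$ with $k_B$. By (\ref{criterion}) there is $z\in N(B)$ with $[y_0,z]=1$. Take $y=\lambda y_0+z$ with $\lambda=-o_B-z\cup z$. Then $y\cup y=-o_B$ and $[y,y]=-2o_B\ne0$. So (\ref{regular}) is surjective for $I=B$, which is the only relevant bimodule on this orbit.
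\end{proof}

\begin{pro}\label{lift}
Suppose that $F\ne\Q_p$, that $\epsilon$ is ramified, and that $p\in\varpi^2\oo$. Then $\bar\rho$ lifts to $\A^\times$.
\end{pro}

\begin{proof}
We have $\oo/\varpi^2=k[\varpi]/(\varpi^2)$. The presentation of $\HH$ therefore gives $\A/\varpi^2=\A_k[\varpi]/(\varpi^2)$. For each cocycle $y$ in $\A_k$ we get a lift $\rho_y=(1+\varpi y)\bar\rho$ modulo $\varpi^2$. Choose $o\in H^2(\A_k)$ mapping to the obstruction to lifting $\rho_0$ modulo $\varpi^3$. Multiplying out shows that the obstruction for $\rho_y$ is the image of $o+y\cup y$.

We first solve $o+y\cup y=0$ in $H^2(\A_k)$. Take the class given by Proposition \ref{point} for the image of $o$, and lift it to $y_1\in H^1(\A_k)$ by Lemma \ref{N}. Write $\fr^j$ for the closed powers of $\fr$. Each $\fr^j/\fr^{j+1}$ is a product of simple bimodules. By Lemma \ref{N} and (\ref{regular}), the map
\begin{equation}\label{graded}
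[y_1,\cdot\,]:N(\fr^j)\longrightarrow H^2(\fr^j/\fr^{j+1})
\end{equation}
is surjective for all $j\ge0$. It depends only on the image of $y_1$ in $H^1(\bar\A)$.

Suppose that $o+y_j\cup y_j$ comes from $w\in H^2(\fr^j)$, with $j\ge1$. Choose $z\in N(\fr^j)$ such that $w+[y_j,z]$ vanishes in $H^2(\fr^j/\fr^{j+1})$, and put $y_{j+1}=y_j+z$. As $z\cup z$ comes from $H^2(\fr^{2j})$, the class $o+y_{j+1}\cup y_{j+1}$ comes from $H^2(\fr^{j+1})$. The limit $y$ of the $y_j$ solves the equation. Successive approximation with (\ref{graded}) also shows that
$$[y,\cdot\,]:H^1(\A_k)\longrightarrow H^2(\A_k)$$
is surjective.

Thus $\rho_y$ lifts modulo $\varpi^3$. Let $\rho$ be any lift of $\rho_y$ modulo $\varpi^{j+1}$, with $j\ge2$. Replacing $\rho$ by $(1+\varpi^jz)\rho$, for a cocycle $z$ in $\A_k$, changes the next obstruction by the image of $[y,z]$. We can therefore make that obstruction vanish without changing $\rho$ modulo $\varpi^j$. The resulting lifts converge to a continuous homomorphism $G\to\A^\times$.
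\end{proof}

\section{The main theorems}

\subsection{Proof of Theorems A and B(a)}

In each case $\bar\rho$ has a continuous lift $\rho:G\to\A^\times$.

In cases (i) and (ii) the functor $W$ is defined on all finite $\A$-modules, and Lemma \ref{formal}(a) gives $\rho$.

In case (iii), Proposition \ref{depth} and Theorem D show that $\bar\rho$ factors through a quotient of $G$ with ${\rm cd}_p\le1$. A homomorphism from such a group lifts along every surjection of profinite groups with pro-$p$ kernel \cite[I.3.4]{CG}. This applies to $\A^\times\to\A_k^\times$.

Case (iv) is Proposition \ref{unobs}. The remaining case of Theorem A is Proposition \ref{lift}.

By Lemma \ref{formal}(b), the map $\oo[[G]]\to\A$ is surjective. So restriction along $\rho$ identifies ${\rm Mod}_{ss}(\HH)$ with a full subcategory of the discrete $\oo[[G]]$-modules which is stable under subquotients. Put $V(M)=M^\vee$. Pontrjagin duality and Proposition \ref{compare} give all the assertions.\hfill$\Box$

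\subsection{Proof of Theorem C}

The first layer of the Lubin--Tate tower is $F_1=\Q_p(p^{1/(p-1)})$, and $\Gamma_1={\rm Gal}(F_\infty/F_1)$. We use the following result of Kisin and Ren \cite[3.3]{KR}; their analyticity condition is empty over $\Q_p$. Let $\mathfrak N$ be a finite free $\Z_p[[t]]$-module with commuting continuous semilinear actions of $\varphi$ and $\Gamma_1$. Suppose that $Q$ kills the cokernel of the linearized Frobenius and that $\Gamma_1$ acts trivially on $\mathfrak N/t$. Then the associated representation of $G_{F_1}$ is crystalline, with $\varphi$-module $(\mathfrak N/t)[1/p]$ and filtration jumps in $\{0,1\}$.

Apply this to $\mathfrak N=\varprojlim_j(M/\varpi^j)[[t]]$. The hypotheses hold by $PP^*=Q$ and Lemma \ref{gamma}, and $P(0)=T_sT_\omega$.\hfill$\Box$

\subsection{Proof of Theorem B(b)}

Put $b=(q-1)/2$ and $R=\oo[x]/(p^2,x^2-q)$, so that $R/p=k[x]/(x^2)$. Let $M=R\oplus R$, the two summands having weights $(0,b)$ and $(b,0)$. Let $T_\omega$ exchange the summands, and put $T_s=xT_\omega$. This is a finite supersingular $\HH$-module with a commuting action of $R$.

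The field $L=F(\zeta)=F(\sqrt{-\pi})$ is the quadratic subextension of $F_\infty/F$. On $D(M/p)$ we have $P=x-t^bT_\omega$. The involution $T_\omega$ commutes with $\varphi$ and with the squares in $\mu_{q-1}$. By the proof of Proposition \ref{full} it also commutes with $\Gamma_1$. So the restriction of $W(M/p)$ to $G_L$ is a sum $\nu\oplus\nu'$ of two characters with values in $(R/p)^\times$, where $\nu$ has Frobenius
$$-t^b(1-xt^{-b}).$$

Write $\nu=\nu_0(1+x\eta)$, with $\nu_0$ valued in $k^\times$ and $\eta:G_L\to k$ additive. On $G_E$, the character $\eta$ cuts out the extension $y^q-y=t^{-b}$, which is totally ramified of degree $q$. By Proposition \ref{depth}, $\eta$ vanishes on $G^1=G_L^2$. View $\eta$ as a character of $L^\times$, and let $U_L^i$ denote the higher unit groups. Since $U_L^1/U_L^2$ has order $q$, the character $\eta$ is injective on this group. As $\zeta-1$ is a uniformizer of $L$, we obtain
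$$\nu(\zeta)=1+ax\qquad\text{with }a\in k^\times.$$

Suppose that $V_{\rm GK}$ has an exact $\oo$-linear extension $V$. Then $V(M)^\vee$ is an $R[G]$-module with the same length as $M$ and with reduction $W(M/p)$. It is therefore free of rank $2$ over $R$, so $\nu\oplus\nu'$ lifts to $R$. The obstruction to lifting $\nu$ along the square-zero extension $R\to R/p$ is a component of the obstruction for $\nu\oplus\nu'$. Hence $\nu$ lifts to a character with values in $R^\times$.

Its value at $\zeta$ has the form $1+\tilde ax+pr$, with $\tilde a\in\oo^\times$ and $r\in R$. In $R$ we have $px^2=0$. We also have $x^p=q^{(p-1)/2}x=0$, because $q\ne3$. Thus
$$(1+\tilde ax+pr)^p=1+p\tilde ax\ne1,$$
which contradicts $\zeta^p=1$.\hfill$\Box$

\end{document}
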